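\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Examples}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pint}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
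\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\textbf{Convergence of the operator Sinkhorn iteration for arbitrary tuples of matrices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a tuple $A=(A_1,\dots,A_m)$ of complex $r\times s$ matrices, the operator Sinkhorn iteration alternates the normalizations
$$
A_i\mapsto \Big(\sum\nolimits_j A_jA_j^*\Big)^{-1/2}A_i
\quad\text{and}\quad
A_i\mapsto A_i\Big(\sum\nolimits_j A_j^*A_j\Big)^{-1/2}.
$$
We prove that its even iterates and its odd iterates converge for \textbf{every} tuple on which it is defined, scalable or not. We describe the limit through the Harder--Narasimhan filtration of $A$, and we show that the error after $n$ steps is either exponentially small or of exact order $n^{-1/2}$. For tensor scaling with three or more factors, we prove convergence and the same dichotomy for all approximately scalable inputs. An example shows that this hypothesis cannot be removed.
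\end{abstract}

\section{Introduction}

Let $A=(A_1,\dots,A_m)$ be a tuple of complex $r\times s$ matrices such that the two \emph{marginals} $\sum A_iA_i^*$ and $\sum A_i^*A_i$ are invertible. The \emph{operator Sinkhorn iteration} multiplies the tuple on the left by the inverse square root of the first marginal, then on the right by the inverse square root of the new second marginal, and repeats. Gurvits \cite{Gur} introduced it as a noncommutative version of the row and column normalization of a nonnegative matrix \cite{SK}. When $r=s$, its purpose is to bring both marginals close to the identity.

One source of interest in this iteration is algebraic complexity. Garg, Gurvits, Oliveira and Wigderson \cite{GGOW} proved that it decides in polynomial time whether $\sum x_iA_i$ is invertible over the free skew field. Another is that the same scheme computes Brascamp--Lieb constants \cite{GGOW2}. With three or more factors it is called \emph{tensor scaling}, and it is used to find normal forms of multipartite quantum states \cite{VDD} and to test membership in null cones \cite{BGOWW}.

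These works control the marginals, and they do so when the input is approximately scalable. Two questions remain. Do the tuples themselves converge? And what does the iteration do on an input that cannot be scaled? The second question was raised by Garg and Oliveira \cite[Section 6]{GO}.

For nonnegative matrices both answers are known. The even and the odd iterates always converge, by a theorem of Gietl and Reffel \cite{GR}, and the limits were described by Aas \cite{Aas} and by Hayashi, Hirai and Sakabe \cite{HHS}. For the rate, see \cite{Sou,Ach}. In the operator case, convergence has been proved under assumptions that make the input exactly scalable; see for instance \cite{GP,SU}. For unscalable inputs, the closest results that we know concern other algorithms. Franks, Soma and Goemans \cite{FSG} find shrunk subspaces with a modified iteration, and Hirai and Sakabe \cite{HS} answer the question of Garg and Oliveira with gradient flow and gradient descent in place of the Sinkhorn iteration. The continuous gradient flow of the squared norm of a moment map is known to converge \cite{Nee,Ler}, and its finer asymptotics are studied in \cite{CS,HKKP}. The Sinkhorn steps, however, do not become small on an unscalable input.

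Our approach comes from the work of Antezana, Pujals and Stojanoff \cite{APS1} on the Aluthge transform. They restrict that map to a similarity orbit. There the fixed points form a compact unitary orbit, the iterates approach it, and the derivative contracts a transversal direction. It follows that the iterates converge to a single fixed point. The Sinkhorn iteration has the same structure on the orbit of an exactly scalable tuple. In general the fixed points lie outside the orbit, and two more ingredients are needed.

First, in the approximately scalable case there are neutral directions besides the contracted ones. We show that the neutral coordinate has size $n^{-1/2}$. The transversal contraction then forces the contracted coordinate to be $O(n^{-1})$, and so the motion along the unitary orbit has summable speed $O(n^{-2})$. Second, in the unscalable case we show that the spectral projections of the marginals converge exponentially, which reduces the problem to an exponentially small perturbation of the first case. Following projections in this way was suggested by the treatment of nondiagonalizable matrices in \cite{APS2}.

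We work with $d$ commuting algebras, so that all the schemes mentioned above are covered at once. The results are these.
\begin{enumerate}
\item For $d=2$, the even and the odd iterates converge for every input (Theorem \ref{two}). The limit is block diagonal, and its blocks come from the Harder--Narasimhan filtration of the input. This answers both questions for the original iteration of Gurvits (Corollary \ref{operator}).
\item For every $d$, the iteration converges on every approximately scalable input (Theorem \ref{semistable}).
\item In both cases there are exactly two regimes. Either the convergence is exponential, or the error in the iterates has exact order $n^{-1/2}$ and the error in the marginals has exact order $n^{-1}$.
\item For $d=3$, an unscalable input need not approach a cycle of length three (Theorem \ref{three}). This happens already for iterative proportional fitting, where such a limit cycle is what had been observed in experiments \cite{Vom}.
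\end{enumerate}
Our constants depend on the input, so these are asymptotic statements and not complexity bounds. We claim no novelty for the case of two commutative algebras.

Section 2 contains the definitions and the facts that we need about group orbits. In section 3 we state the main local result, Theorem \ref{key}, deduce the convergence theorems from it, and give the example. Theorem \ref{key} is proved in section 4. The Appendix contains the proof of a lemma of Hadamard--Perron type.

\section{Preliminaries}

All vector spaces and algebras are finite dimensional. A complex Hilbert space is also regarded as a real one, with inner product $\re\pint{\cdot,\cdot}$. The letters $c,C>0$ and $\theta\in(0,1)$ denote constants, independent of $n$, that may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$; for sequences this is required only for large $n$. The derivative of a map $F$ at a point $S$ is denoted by $T_SF$.

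\subsection{Definition and basic facts about the scaling map}

\begin{fed}
A \emph{scaling system} consists of a complex Hilbert space $V$ and $C^*$-algebras $\cA_1,\dots,\cA_d$, with faithful positive traces $\tau_1,\dots,\tau_d$, which act on $V$ by mutually commuting unital $*$-representations. The \emph{marginals} of $v\in V$ are the positive elements $\mu_j(v)\in\cA_j$ determined by
$$
\tau_j\big(a\,\mu_j(v)\big)=\pint{av,v},\qquad a\in\cA_j .
$$
Let $\Omega$ be the open set of vectors whose marginals are all invertible. On $\Omega$ we define
$$
\Sigma_j(v)=\mu_j(v)^{-1/2}v\qquad\text{and}\qquad \Sigma=\Sigma_d\circ\dots\circ\Sigma_1 .
$$
\end{fed}

\begin{exa}\label{examples}
\begin{enumerate}
\item \emph{Operator scaling.} Let $V$ be the space of $m$-tuples of $r\times s$ matrices. Let $\cM_r(\C)$ act by $A_i\mapsto aA_i$ and $\cM_s(\C)$ by $A_i\mapsto A_ia^{\rm T}$, both with the usual trace. Then $\Sigma_1$ and $\Sigma_2$ are the two normalizations of Gurvits.
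\item \emph{Tensor scaling.} Let $V=\C^{r_1}\otimes\dots\otimes\C^{r_d}$, with $\cM_{r_j}(\C)$ acting on the $j$-th factor and $\tau_j=\tr$.
\item \emph{Brascamp--Lieb data.} Given maps $B_i:\C^s\to\C^{r_i}$ and exponents $c_i>0$, take $v=(\sqrt{c_i}B_i)_i$. Let $\bigoplus\cM_{r_i}(\C)$ act on the left, with trace $\sum c_i\tr$, and let $\cM_s(\C)$ act as in item 1.
\item \emph{Iterative proportional fitting.} Let $\cP_1,\dots,\cP_d$ be partitions of a finite set $I$, and give each cell a positive target. Let $V=\C^I$, let $\cA_j$ consist of the functions that are constant on the cells of $\cP_j$, and let the trace of the indicator of a cell be its target. In terms of $x_i=|v_i|^2$, the map $\Sigma_j$ rescales each cell of $\cP_j$ so that its sum equals its target.
\end{enumerate}
\end{exa}

Let $G$ be the product of the groups of invertible elements of the $\cA_j$, and let $\cU\subseteq G$ be the product of the unitary groups. The group $G$ acts by $gv=g_1\cdots g_dv$, and its Lie algebra $\gl=\bigoplus\cA_j$ acts by $av=\sum a_jv$. Put $\tau(a)=\sum\tau_j(a_j)$. Let $\gp$ be the hermitian part of $\gl$, with inner product $(a,a')=\tau(aa')$, and let $\one=(1,\dots,1)\in\gp$. We write
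$$
\mu(v)=(\mu_j(v))_j\in\gp,\qquad \nu(v)=\mu(v)-\one,\qquad \chi(g)=\sum\nolimits_j\tau_j(\log|g_j|).
$$
The function $\chi$ is a weighted sum of logarithms of moduli of determinants, so it is a homomorphism $G\to\R$. It vanishes on $\cU$, and $\chi(e^a)=\tau(a)$ for $a\in\gp$.

\begin{fed}
A vector $S$ is \emph{balanced} if $\nu(S)=0$. A vector $v$ is \emph{scalable} if its orbit $Gv$ contains a balanced vector. It is \emph{semistable}, or approximately scalable, if the closure of $Gv$ contains one.
\end{fed}

For $v\in\Omega$, put $v^0=v$ and $v^j=\Sigma_j(v^{j-1})$, and define $H(v)\in\gp$ by
$$
H_j(v)=-\tfrac12\log\mu_j(v^{j-1}).
$$

\begin{pro}\label{basic}
\begin{enumerate}
\item $\Omega$ is $G$-invariant and contains all the semistable vectors. Also $\mu_j(\Sigma_jv)=1$.
\item $H$ is smooth on $\Omega$ and $\Sigma(v)=e^{H(v)}v$. For $U\in\cU$ we have $\mu(Uv)=U\mu(v)U^*$ and $\Sigma(Uv)=U\Sigma(v)$.
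\item If $\cD(H)=\tau(e^{-2H}-\one+2H)$, then $\cD(H)\ge c\min(\|H\|^2,1)$ and
\begin{equation}\label{decrease}
\|\Sigma(v)\|^2-\|v\|^2-2\tau(H(v))=-\cD(H(v)).
\end{equation}
\item $\|H(v)\|\asymp\|\nu(v)\|$ for $v$ near any given balanced vector.
\end{enumerate}
\end{pro}

\begin{proof}
The marginal $\mu_j(v)$ is invertible if and only if $av\ne0$ for every nonzero $a\in\cA_j$, and this condition is $G$-invariant. Also $\mu_j(av)=a\mu_j(v)a^*$ for $a\in\cA_j$, while the unitaries of the other algebras do not change $\mu_j$. This gives items 1 and 2. The inequality in item 3 holds for scalars, and \eqref{decrease} is the sum of the identities $\|v^j\|^2-\|v^{j-1}\|^2=\tau_j(1-e^{-2H_j})$. Item 4 follows by induction on $j$, since $e^{-2H_j}=\mu_j(v)+O(\sum_{i<j}\|H_i\|)$.
\end{proof}

The next lemma is the familiar fact that approximately scalable inputs have positive capacity \cite{Gur,BGOWW}. We include a proof because our traces have arbitrary real weights.

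\begin{lem}\label{capacity}
If $v$ is semistable, then $g\mapsto\|gv\|^2-2\chi(g)$ is bounded below on $G$.
\end{lem}

\begin{proof}
Let $\ga\subseteq\gp$ be the space of diagonal elements. Write $V=\bigoplus V_\omega$, where $\omega$ runs over a finite subset of $\ga$ and each $a\in\ga$ acts on $V_\omega$ as the scalar $(a,\omega)$. The projection of $\mu(w)$ onto $\ga$ is $\sum\|w_\omega\|^2\omega$. There are finitely many convex cones spanned by sets of weights $\omega$, and they are closed. Choose $\gamma>0$ such that those which do not contain $\one$ are at distance more than $\gamma(1+\sum\|\omega\|)$ from $\one$.

Replacing $v$ by a point of its orbit changes the infimum by a constant, so we may assume that $\|\nu(v)\|<\gamma$. Write $g=U_1e^aU_2$ with $U_i\in\cU$ and $a\in\ga$. Put $w=U_2v$ and $W=\{\omega:\|w_\omega\|^2\ge\gamma\}$. By the choice of $\gamma$, we have $\one=\sum_{\omega\in W}c_\omega\omega$, with coefficients $c_\omega\ge0$ that can be taken to depend only on $W$. Hence
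$$
\|gv\|^2-2\chi(g)\ge\sum_{\omega\in W}\big(\gamma e^{2(a,\omega)}-2c_\omega(a,\omega)\big),
$$
and each summand is bounded below.
\end{proof}

\subsection{Orbit of a balanced vector}\label{orbit}

Fix a balanced vector $S$, and put
$$
\gs=\{Z\in\gp: ZS=0\},\qquad \gm=\gp\ominus\gs,\qquad \cN=(\gl S)^\perp .
$$
For $a,a'\in\gl$ we have $\pint{[a,a']S,S}=\tau([a,a'])=0$. Therefore $\|a^*S\|=\|aS\|$, and $\pint{aS,a'S}$ is real when $a,a'\in\gp$. The second fact gives the real orthogonal decomposition
\begin{equation}\label{split}
V=i\gp S\oplus\gp S\oplus\cN .
\end{equation}
The first summand is the tangent space at $S$ of the compact manifold $\cU S$, which consists of fixed points of $\Sigma$. The map $X\mapsto XS$ is an isomorphism from $\gm$ onto the second summand.

Let $G_S$ be the identity component of the stabilizer of $S$. By the first fact, its Lie algebra is $\gs+i\gs$. So $G_S$ is a selfadjoint algebraic group, hence reductive. It preserves $\gl S$, and therefore also $\cN$. Note that $\tau(Z)=\pint{ZS,S}=0$ for $Z\in\gs$. We shall use the following classical results.

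\begin{teo}\label{classical}
\begin{enumerate}
\item {\rm (Mostow \cite{Mos})} The map $(U,X,Z)\mapsto Ue^Xe^Z$ is a diffeomorphism from $\cU\times\gm\times\gs$ onto $G$.
\item {\rm (See \cite{MFK})} The null cone $\cC=\{B\in\cN:0\in\overline{G_SB}\}$ is closed.
\item {\rm (Kempf and Ness \cite{KN})} If $B\in\cN$ and $\pint{ZB,B}=0$ for every $Z\in\gs$, then the orbit $G_SB$ is closed.
\end{enumerate}
\end{teo}

Item 1 says that the normal exponential map of the totally geodesic submanifold $\exp\gs$ of the Hadamard manifold $\exp\gp$ is a diffeomorphism, so it holds for any weights on the traces. Items 2 and 3, together with the compactness of the unit sphere of $\cC$, give
\begin{equation}\label{nullcone}
\max\{\pint{ZB,B}: Z\in\gs,\ \|Z\|\le1\}\ge c\|B\|^2\qquad\text{for every } B\in\cC .
\end{equation}

\begin{lem}\label{errorbound}
For every $v\in GS$, we have $\|\nu(v)\|\ge c\min\big(1,\dist(v,\cU S)\big)$.
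\end{lem}

\begin{proof}
By Theorem \ref{classical} and unitary invariance, we may assume that $v=e^{\rho X}S$, with $X\in\gm$, $\|X\|=1$ and $\rho\ge0$. Then
$$
\|\nu(v)\|\ge(\nu(v),X)=2\int_0^\rho\|Xe^{tX}S\|^2\,dt\ge c\min(\rho,1),
$$
because the integrand is positive and continuous in $(t,X)$. Finally, $\|v-S\|\le C\rho$ when $\rho\le1$.
\end{proof}

\subsection{Asymptotically block diagonal sequences}

By a \emph{partition of unity} in a $C^*$-algebra we mean a family of nonzero, mutually orthogonal projections with sum $1$. The following is a form of the persistence of exponential dichotomies.

\begin{lem}\label{perron}
Let $P_1,\dots,P_k$ be a partition of unity in a $C^*$-algebra $\cA$, and let $D=\sum\lambda_iP_i$ with distinct $\lambda_i>0$. Suppose that $g_n\to D$ in $\cA$ and that $[g_n,P_i]=O(\theta^n)$ for every $i$. Then there exist $\theta_1<1$ and, for large $n$, invertible elements $c_n=1+O(\theta_1^n)$ such that $c_{n+1}^{-1}g_nc_n$ commutes with every $P_i$.
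\end{lem}

\begin{proof}
See the Appendix.
\end{proof}

\section{The iterated scaling map}

\subsection{Convergence for semistable vectors}

The convergence results rest on the next theorem, which is proved in section \ref{proofkey}. It allows exponentially small errors because they appear when we treat unscalable vectors.

\begin{teo}\label{key}
Let $v_0\in\Omega$ and $v_{n+1}=u_n\Sigma(v_n)$, where $u_n\in G$ and $u_n=1+O(\theta^n)$. Suppose that $\{v_n\}$ has a balanced limit point. Then $\{v_n\}$ converges to a balanced vector $v_\infty$. Moreover:
\begin{enumerate}
\item If $v_0$ is scalable, then $v_\infty\in Gv_0$ and the convergence is exponential.
\item Otherwise, $\|v_n-v_\infty\|\asymp n^{-1/2}$ and $\|\nu(v_n)\|\asymp n^{-1}$.
\end{enumerate}
\end{teo}

\begin{teo}\label{semistable}
In any scaling system, let $v$ be a \textbf{semistable} vector. Then $v_n=\Sigma^n(v)$ converges to a balanced vector, and the intermediate vectors $v_n^j$ converge to the same limit. The rate is given by items 1 and 2 of Theorem \ref{key}.
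\end{teo}

\begin{proof}
Write $v_n=g_nv$, with $g_0=1$ and $g_{n+1}=e^{H(v_n)}g_n$. By \eqref{decrease}, the quantity $\|v_n\|^2-2\chi(g_n)$ decreases by $\cD(H(v_n))$ at each step. It is bounded below by Lemma \ref{capacity}, so $H(v_n)\to0$. Since $\|v_n\|^2=\tau_d(1)$ for $n\ge1$, the sequence is bounded, and hence $v_n^j-v_n\to0$. As $\mu_j(v_n^{j-1})=e^{-2H_j(v_n)}\to1$, every limit point is balanced. Now apply Theorem \ref{key} with $u_n=1$.
\end{proof}

\subsection{Convergence for two algebras}

In this subsection $d=2$, and $v\in\Omega$ is arbitrary. For $n\ge1$ we put
$$
v_n=\Sigma^n(v),\qquad L_n=\mu_1(v_n),\qquad w_n=L_n^{-1/2}v_n,\qquad M_n=\mu_2(w_n)^{-1}.
$$
Thus $v_{n+1}=M_n^{1/2}w_n$, $\mu_2(v_n)=1$ and $\mu_1(w_n)=1$.

The spectra of all the $L_n$ and $M_n$ lie in a fixed interval $[\lambda,\Lambda]\subset(0,\infty)$. Indeed, for positive $a\in\cA_2$ and $a'\in\cA_1$ we have
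$$
\tau_2(aM_n^{-1})=\pint{L_n^{-1}av_n,v_n},\qquad \tau_1(a'L_{n+1})=\pint{M_na'w_n,w_n}.
$$
So the bounds $\lambda\le L_n\le\Lambda$ pass to $M_n$, and from $M_n$ to $L_{n+1}$. In particular, the vectors $v_n$ stay in a compact subset of $\Omega$.

For $t>0$, let $p_n$ and $q_n$ be the spectral projections of $L_n$ and $M_n$ for the interval $(t,\infty)$, and put
$$
f_n(t)=\tau_1\big((L_n-t)_+\big),\qquad h_n(t)=\tau_2\big((1-tM_n^{-1})_+\big).
$$
The next lemma is Jensen's inequality with an exact remainder.

\begin{lem}\label{jensen}
For every $t>0$,
\begin{align*}
f_n(t)-h_n(t)&=\big\langle |1-tL_n^{-1}|\,(p_n-q_n)^2v_n,\,v_n\big\rangle,\\
h_n(t)-f_{n+1}(t)&=\big\langle |M_n-t|\,(q_n-p_{n+1})^2w_n,\,w_n\big\rangle .
\end{align*}
In particular, $f_n\ge h_n\ge f_{n+1}\ge0$.
\end{lem}

\begin{proof}
By the definition of the marginals,
\begin{align*}
f_n(t)&=\pint{(1-tL_n^{-1})p_nv_n,v_n},\\
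h_n(t)&=\|q_nv_n\|^2-t\|q_nw_n\|^2=\pint{(1-tL_n^{-1})q_nv_n,v_n}.
\end{align*}
Now $1-tL_n^{-1}=|1-tL_n^{-1}|(2p_n-1)$, and $(2p-1)(p-q)=(p-q)^2$ for commuting projections $p$ and $q$. This gives the first identity. The second follows in the same way from
\begin{align*}
h_n(t)&=\pint{(M_n-t)q_nw_n,w_n},\\
f_{n+1}(t)&=\|p_{n+1}v_{n+1}\|^2-t\|p_{n+1}w_n\|^2=\pint{(M_n-t)p_{n+1}w_n,w_n}.\qedhere
\end{align*}
\end{proof}

\begin{pro}\label{projections}
There exist numbers $l_1>\dots>l_k>0$ and partitions of unity $P_1,\dots,P_k\in\cA_1$ and $Q_1,\dots,Q_k\in\cA_2$ such that:
\begin{enumerate}
\item $L_n\to L=\sum l_iP_i$ and $M_n\to M=\sum l_iQ_i$, and $\tau_2(Q_i)=l_i\tau_1(P_i)$.
\item The spectral projections of $L_n$ and $M_n$ for a small interval around $l_i$ converge exponentially to $P_i$ and $Q_i$.
\item $P_iQ_jv_n=O(\theta^n)$ for $i\ne j$.
\end{enumerate}
\end{pro}

\begin{proof}
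By Lemma \ref{jensen}, $f_n$ and $h_n$ have a common pointwise limit $f$. Let $\rho_n$ be the spectral distribution of $L_n$ with respect to $\tau_1$. Let $\rho_n'$ be the spectral distribution of $M_n$ with respect to $\tau_2$, multiplied by the density $1/\xi$. Then $f_n(t)$ and $h_n(t)$ are the integrals of $(\xi-t)_+$ against $\rho_n$ and $\rho_n'$. These functions of $\xi$ span a dense subspace of $C[\lambda,\Lambda]$. Hence $\rho_n$ and $\rho_n'$ converge weakly to the same measure. This measure is the distribution of any limit point of $\{L_n\}$, so it has the form $\sum_{i=1}^k\alpha_i\delta_{l_i}$ with $\alpha_i>0$.

The traces take only finitely many values on projections. It follows that the spectra of $L_n$ and $M_n$ approach $\{l_1,\dots,l_k\}$. It also follows that, for fixed $t$ outside this set and large $n$,
$$
\tau_1(p_n)=\alpha:=\sum_{l_i>t}\alpha_i,\qquad \tau_2(q_n)=\beta:=\sum_{l_i>t}l_i\alpha_i .
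$$
For such $t$ and $n$ we have $f(t)=\beta-t\alpha$, $f_n(t)=\|p_nv_n\|^2-t\alpha$ and $\beta=\|q_nv_n\|^2$. Since $t$ stays away from the spectra, Lemma \ref{jensen} gives
$$
0\le f_n(t)-f(t)=\pint{(p_n-q_n)v_n,v_n}\le\|(p_n-q_n)v_n\|^2\le C\big(f_n(t)-f_{n+1}(t)\big).
$$
So $f_n(t)-f(t)$ decays exponentially. By Lemma \ref{jensen} again, so do $(p_n-q_n)v_n$ and $(q_n-p_{n+1})w_n$. Multiplying by $L_n^{-1/2}$ and by $M_n^{1/2}$ respectively, we get the same for $(p_n-q_n)w_n$ and $(q_n-p_{n+1})v_{n+1}$. Therefore
\begin{align*}
\tau_1\big((p_{n+1}-p_n)^2\big)&=\|(p_{n+1}-p_n)w_n\|^2=O(\theta^n),\\
\tau_2\big((q_{n+1}-q_n)^2\big)&=\|(q_{n+1}-q_n)v_{n+1}\|^2=O(\theta^n).
\end{align*}
Thus $p_n$ and $q_n$ converge exponentially. Choose one value of $t$ in each component of $(0,\infty)\setminus\{l_1,\dots,l_k\}$ and take differences. We obtain items 1 and 2, and also $(P_i-Q_i)v_n=O(\theta^n)$. Item 3 follows, since $P_iQ_j=Q_j(P_i-Q_i)$ for $i\ne j$.
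\end{proof}

We call the \emph{$i$-th block system} the scaling system on $P_iQ_iV$ with algebras $P_i\cA_1P_i$ and $Q_i\cA_2Q_i$, and traces $l_i\tau_1$ and $\tau_2$. To identify the numbers $l_i$, we say that a pair of projections $(p,q)\in\cA_1\times\cA_2$ is a \emph{subrepresentation} of $v$ if $(1-p)qv=0$. We put
$$
\delta_v(t)=\max\{\tau_2(q)-t\,\tau_1(p): (p,q)\text{ is a subrepresentation of }v\}.
$$
This function depends only on the orbit of $v$. Indeed, given $g\in G$, let $\tilde p$ and $1-\tilde q$ be the range projections of $g_1p$ and $g_2(1-q)$. Then $(\tilde p,\tilde q)$ is a subrepresentation of $gv$ with the same traces.

\begin{teo}\label{two}
Let $d=2$. For \textbf{every} $v\in\Omega$, the sequences $v_n=\Sigma^n(v)$ and $w_n=\Sigma_1(v_n)$ converge. With the notation of Proposition \ref{projections}, the limit $v_\infty$ of $\{v_n\}$ has the following properties.
\begin{enumerate}
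\item There exists $\tilde v\in Gv$ such that $P_iQ_j\tilde v=0$ for $i>j$, and such that each block $\tilde v_i=P_iQ_i\tilde v$ is semistable in the $i$-th block system.
\item $v_\infty=\sum_iP_iQ_iv_\infty$. In the $i$-th block system, $P_iQ_iv_\infty$ is a balanced vector in the closure of the orbit of $\tilde v_i$.
\item For every $t>0$, $f_n(t)$ decreases to $\sum_i\tau_1(P_i)(l_i-t)_+=\delta_v(t)$.
\item If every block $\tilde v_i$ is scalable, the convergence is exponential. Otherwise
$$
\|v_n-v_\infty\|\asymp n^{-1/2}\qquad\text{and}\qquad\|L_n-L\|\asymp n^{-1}.
$$
\end{enumerate}
\end{teo}

\begin{proof}
Mark with a prime the direct sum of the block systems. Thus $V'=\bigoplus P_iQ_iV$, the algebras $\cA_1'$ and $\cA_2'$ are the block diagonal subalgebras, and $G'\subseteq G$. For $y\in V'$, the marginals $\mu_j(y)$ belong to $\cA_j'$, and
$$
\mu_1'(y)=L^{-1}\mu_1(y),\qquad \mu_2'(y)=\mu_2(y).
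$$
Hence $e^{H(y)}\in G'$ for $y\in V'\cap\Omega$. Also $\Sigma_1'(y)=L^{1/2}\Sigma_1(y)=M^{1/2}\Sigma_1(y)$, and $\Sigma_2$ removes the factor $M^{1/2}$, which is central in $\cA_2'$. So $\Sigma'=\Sigma$ on $V'\cap\Omega$.

By Proposition \ref{projections}, Lemma \ref{perron} applies to both components of $e^{H(v_n)}=(L_n^{-1/2},M_n^{1/2})$. For large $n$ we get $c_n\in G$, with $c_n=1+O(\theta^n)$, such that
$$
D_n=c_{n+1}^{-1}e^{H(v_n)}c_n\in G'.
$$
The vectors $y_n=c_n^{-1}v_n$ satisfy $y_{n+1}=D_ny_n$. The operator $D_n$ preserves each space $P_iQ_jV$, and on this space it converges to the scalar $(l_j/l_i)^{1/2}$. For $i>j$ this scalar is larger than $1$. Since $\{y_n\}$ is bounded, we conclude that $P_iQ_jy_n=0$ for $i>j$ and large $n$.

Let $v_n'=\sum_iP_iQ_iy_n\in V'$. Then $v_{n+1}'=D_nv_n'$, and $v_n'=v_n+O(\theta^n)$ by Proposition \ref{projections}. The $v_n$ stay in a compact subset of $\Omega$, and $H$ is smooth. So, for large $n$, we have $v_n'\in\Omega$ and
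$$
v_{n+1}'=u_n\Sigma'(v_n'),\qquad\text{where}\quad u_n=D_ne^{-H(v_n')}\in G',\quad u_n=1+O(\theta^n).
$$
Moreover,
$$
\nu'(v_n')=\big(L^{-1}(L_n-L),\,0\big)+O(\theta^n)\longrightarrow0 .
$$
Thus Theorem \ref{key} applies to $\{v_n'\}_{n\ge n_0}$ in the primed system, for large $n_0$. It shows that $v_n$ converges, and hence so does $w_n=L_n^{-1/2}v_n$. It also gives items 1, 2 and 4, with $\tilde v=y_{n_0}$.

It remains to prove item 3. If $(p,q)$ is a subrepresentation of $v_n$, then
$$
\tau_2(q)=\|qv_n\|^2\le\|pv_n\|^2=\tau_1(pL_n).
$$
So $\tau_2(q)-t\tau_1(p)\le\tau_1(p(L_n-t))\le f_n(t)$, and therefore $\delta_v\le f_n$ for every $n$. On the other hand, $\big(\sum_{l_i>t}P_i,\sum_{l_i>t}Q_i\big)$ is a subrepresentation of $\tilde v$. It gives the value $\sum_i\tau_1(P_i)(l_i-t)_+$, which is $\lim f_n(t)$.
\end{proof}

\begin{rem}
A vector of a system with two algebras is a representation of a bipartite quiver, whose vertices are the simple summands of the algebras. Every subrepresentation $(p,q)$ of $\tilde v_i$ satisfies $\tau_2(q)\le l_i\tau_1(p)$. To see this, pass to the limit in $\|qy\|\le\|py\|$ along the orbit of $\tilde v_i$. So item 1 exhibits the Harder--Narasimhan filtration of $v$ for the slope $\tau_2(q)/\tau_1(p)$. This filtration is unique \cite{Rei}, and hence the alternative in item 4 can be read off from $v$. In operator scaling, King's theorems \cite{King} identify the $i$-th block of $v_\infty$, up to unitary equivalence, with the direct sum of the balanced forms of the stable composition factors of $\tilde v_i$.
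\end{rem}

\begin{cor}\label{operator}
Let $A$ be a tuple of $r\times s$ matrices with invertible marginals. Then the even and the odd iterates of the operator Sinkhorn iteration converge. In suitable orthonormal bases, the limit of the even iterates is a direct sum of tuples $C^{(1)},\dots,C^{(k)}$ of sizes $r_i\times s_i$, with distinct ratios $s_i/r_i$, such that
$$
\sum\nolimits_jC_j^{(i)}C_j^{(i)*}=\frac{s_i}{r_i}\,I\qquad\text{and}\qquad\sum\nolimits_jC_j^{(i)*}C_j^{(i)}=I .
$$
The sizes are determined by the identity
$$
\sum\nolimits_i(s_i-t\,r_i)_+=\max_{W\subseteq\C^s}\Big(\dim W-t\dim\sum\nolimits_jA_jW\Big),\qquad t>0,
$$
where $W$ runs over all subspaces.
\end{cor}

\begin{proof}
Apply Theorem \ref{two} to item 1 of Examples \ref{examples}. There, $(p,q)$ is a subrepresentation exactly when every $A_j$ maps the range of $q^{\rm T}$ into the range of $p$.
\end{proof}

\begin{rem}
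For $r=s$ and $t=1$, the maximum above is the noncommutative corank of $\sum x_jA_j$ (see \cite{GGOW}). Since $\tr L_n=r$, the residual $\tr|L_n-I|=2f_n(1)$ decreases to twice this corank. Hirai \cite{Hir} characterized the corank through the infimum of the trace norm residuals over all scalings. We see that the unmodified iteration reaches that infimum in the limit.
\end{rem}

\subsection{Divergence for three algebras}

Theorem \ref{two} does not extend to $d=3$.

\begin{teo}\label{three}
There exist three partitions of a set of seven points, positive targets, and a nonempty open set of positive initial vectors for iterative proportional fitting, such that $\{\Sigma^n(v)\}$ diverges. There also exists a tensor with three factors and invertible marginals for which $\{\Sigma^n(v)\}$ diverges in tensor scaling.
\end{teo}

\begin{proof}
For small $\eps>0$, take the following cells, each followed by its target:
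$$
\begin{array}{llllll}
\cP_1:&\{1,2,3\}:1,&\{4,5\}:\eps,&\{6\}:\eps^3,&\{7\}:\eps^{-1};&\\[2pt]
\cP_2:&\{2,4\}:1,&\{3,7\}:\eps^{-1},&\{5,6\}:1,&\{1\}:\eps^2;&\\[2pt]
\cP_3:&\{3,4\}:1,&\{1,6\}:128\,\eps^{-1},&\{2\}:1,&\{5\}:\eps^2,&\{7\}:1.
\end{array}
$$
Multiplying the targets of one partition by a common factor changes the sequence $\{\Sigma^n(v)\}_{n\ge1}$ at most by a constant factor. So they could be normalized to have equal totals. After a full cycle, the vector $x_i=|v_i|^2$ has the form
$$
x=\big(y,\ 1,\ 1-\eps z,\ \eps z,\ \eps^2,\ 128\,\eps^{-1}-y,\ 1\big).
$$
Let $(y,z)$ range over a compact subset of $(0,\infty)^2$, and put $\sigma=2+y$. Up to factors that tend uniformly to $1$ as $\eps\to0$, the next three steps give
$$
\begin{array}{ll}
\cP_1:&\big(y/\sigma,\ 1/\sigma,\ 1/\sigma,\ \eps,\ \eps^2/z,\ \eps^3,\ \eps^{-1}\big),\\[2pt]
\cP_2:&\big(\eps^2,\ 1,\ 1/\sigma,\ \eps\sigma,\ 1,\ \eps z,\ \eps^{-1}\big),\\[2pt]
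\cP_3:&\big(128/z,\ 1,\ 1,\ \eps\sigma^2,\ \eps^2,\ 128\,\eps^{-1},\ 1\big).
\end{array}
$$
Use the coordinates $y$ and $y'=128/z$. As $\eps\to0$, one cycle converges locally uniformly to the map
$$
(y,y')\mapsto(y',\varphi(y)),\qquad\varphi(y)=\frac{128}{(2+y)^2}.
$$
Hence two cycles converge locally uniformly to $(y,y')\mapsto(\varphi(y),\varphi(y'))$. Let $I_0=[\frac1{16},\frac12]$ and $I_1=[18,34]$. Then $\varphi(I_0)\subseteq[20,31]$ and $\varphi(I_1)\subseteq[0.09,0.32]$. So, for small $\eps$, two cycles send each of the squares $I_0\times I_0$ and $I_1\times I_1$ into the interior of the other. The initial vectors that enter the interior of one of these squares form a nonempty open set. For them, $x_1$ visits both $I_0$ and $I_1$ infinitely often at the ends of cycles.

For the second statement, take $\eps$ rational and rescale the targets to integers $n_c$. Let $N$ be a common multiple of all the products of three of them, and let the $j$-th tensor factor be $\bigoplus_{c\in\cP_j}\C^{Nn_c}$. Suppose that the point $i$ lies in cells with targets $n_1,n_2,n_3$. Choose a unit tensor $T_i$ in the corresponding summand $\C^{Nn_1}\otimes\C^{Nn_2}\otimes\C^{Nn_3}$ whose three marginals are scalar there. A normalized direct sum of $N/(n_1n_2n_3)$ copies of the matrix multiplication tensor with sides $n_1n_3$, $n_1n_2$, $n_2n_3$ will do.

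Any two of the seven points share at most one cell, so the marginals of $\sum\sqrt{x_i}\,T_i$ have no cross terms. On the summand $\C^{Nn_c}$, the marginal is the scalar $\sum_{i\in c}x_i/(Nn_c)$. Thus tensor scaling acts on the $x_i$ as iterative proportional fitting with targets $Nn_c$.
\end{proof}

\section{Proof of Theorem \ref{key}}\label{proofkey}

\subsection{Characterization of $T_S\Sigma$}

In this section $S$ is a fixed balanced vector, and we keep the notation of subsection \ref{orbit}. The next proposition is the counterpart of the transversal contraction in \cite{APS1}. Let $\Pi_j$ be the real orthogonal projection of $V$ onto $\{aS: a=a^*\in\cA_j\}$.

\begin{pro}\label{derivative}
We have $T_S\Sigma=(I-\Pi_d)\cdots(I-\Pi_1)$. This map is the identity on $i\gp S\oplus\cN$. It leaves $\gp S$ invariant, and its restriction to $\gp S$ has norm $\kappa_S<1$.
\end{pro}

\begin{proof}
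Let $y\in V$ and $a'=\frac12T_S\mu_j(y)$. Then $T_S\Sigma_j(y)=y-a'S$. For hermitian $a\in\cA_j$,
$$
\re\pint{aS,y}=\tau_j(aa')=\re\pint{aS,a'S}.
$$
So $a'S=\Pi_jy$. Since every $\Sigma_j$ fixes $S$, the formula follows from the chain rule. The ranges of the $\Pi_j$ span $\gp S$, which by \eqref{split} gives the identity and the invariance. If a product of orthogonal projections preserves the norm of $y$, then each factor fixes $y$. In our case this means that $y\perp\gp S$. Hence $\kappa_S<1$.
\end{proof}

Next we introduce coordinates adapted to \eqref{split}, as in the slice theorem of Luna \cite{Lun}. For $X\in\gm$ and $B\in\cN$, put
\begin{gather*}
\phi(X,B)=e^X(S+B),\qquad x=\|XS\|,\qquad b=\|B\|,\\
E(X,B)=\|\phi(X,B)\|^2-\|S\|^2-2\tau(X).
\end{gather*}
By \eqref{split}, the map $(U,X,B)\mapsto U\phi(X,B)$ is a submersion at $(1,0,0)$. So every vector close to $S$ can be written as $U\phi(X,B)$, with $U\in\cU$ and with $x$ and $b$ small.

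\begin{lem}\label{static}
Let $w=\phi(X,B)$, with $x+b$ small enough. Then:
\begin{enumerate}
\item $E(X,B)\asymp x^2+b^2\asymp\dist(w,\cU S)^2$.
\item $\|\nu(w)\|\le C(x+b^2)$.
\item If $B\in\cC$, then $\|\nu(w)\|\ge c(x+b^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $a\in\gp$ we have $\pint{a(S+B),S+B}=\tau(a)+\pint{aB,B}$, because $B\perp\gl S$. Expanding $\pint{e^{2X}(S+B),S+B}$, we get $E=2x^2+b^2+O((x+b)^3)$. Also
$$
w=S+(XS+B)+O(x(x+b)),
$$
and $XS+B$ is a normal vector to $\cU S$ at $S$, of length $(x^2+b^2)^{1/2}$. This proves item 1. The same expansion gives, for $a\in\gp$ with $\|a\|\le1$,
$$
(\nu(w),a)=2\pint{aS,XS}+\pint{aB,B}+O(x(x+b)).
$$
Item 2 follows. Taking $a=X/\|X\|$ when $X\neq0$, we obtain $x\le C(\|\nu(w)\|+b^2)$. If $B\in\cC$, we take $a\in\gs$ as in \eqref{nullcone}, and obtain
$$
c\,b^2\le\|\nu(w)\|+Cx(x+b)\le\|\nu(w)\|+C(x+b)\big(\|\nu(w)\|+b^2\big).
$$
For small $x+b$ this gives $b^2\le C\|\nu(w)\|$, and item 3 follows.
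\end{proof}

Now we describe one step of the iteration. Let $w=\phi(X,B)$, $u\in G$ and $\eps=\|u-1\|$. By Theorem \ref{classical} we can write
\begin{equation}\label{mostow}
u\,e^{H(w)}e^X=U'e^{X'}e^Z,\qquad U'\in\cU,\quad X'\in\gm,\quad Z\in\gs .
\end{equation}
Since $e^ZS=S$, we have $u\Sigma(w)=U'\phi(X',B')$, where $B'=e^ZB\in\cN$.

\begin{lem}\label{step}
Fix $\kappa\in(\kappa_S,1)$. If $x+b+\eps$ is small enough, then:
\begin{enumerate}
\item $\|U'-1\|\le C(x^2+b^4+\eps)$.
\item $\|Z\|\le C(x+b^2+\eps)$.
\item $\|X'S\|\le\kappa x+C(b^2+\eps)$.
\item $E(X',B')\le E(X,B)-c\|\nu(w)\|^2+C\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $H=H(w)$ and $\eta=x^2+b^4+\eps$. By Proposition \ref{basic} and Lemma \ref{static}, $\|H\|\le C(x+b^2)$. So the left side of \eqref{mostow} is $1+(X+H)+O(\eta)$, where $X+H\in\gp$. The derivative at the identity of the decomposition \eqref{mostow} is the splitting $\gl=i\gp\oplus\gm\oplus\gs$. Therefore
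$$
U'=1+O(\eta)\qquad\text{and}\qquad X'+Z=X+H+O(\eta).
$$
This proves items 1 and 2. It also gives $X'S=XS+HS+O(\eta)$.

Since $H(S+B)=O(b^2)$, Taylor's formula at $S+B$ yields
$$
H=T_SH(XS)+O(x^2+xb+b^2).
$$
Since $H(S)=0$, we have $T_S\Sigma(y)=y+T_SH(y)\,S$. Hence
$$
X'S=T_S\Sigma(XS)+O\big(x(x+b)+b^2+\eps\big),
$$
and item 3 follows from Proposition \ref{derivative}.

Finally, apply $\chi$ to \eqref{mostow}. As $\tau(Z)=0$, we get $\tau(X')=\tau(X)+\tau(H)+\chi(u)$. Then, by \eqref{decrease},
\begin{align*}
E(X',B')-E(X,B)&=\|u\Sigma(w)\|^2-\|w\|^2-2\tau(H)-2\chi(u)\\
&=-\cD(H)+O(\eps).
\end{align*}
Item 4 follows from items 3 and 4 of Proposition \ref{basic}.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $S$ be a balanced limit point of $\{v_n\}$. Choose a large $n_0$ such that $v_{n_0}$ is very close to $S$, and write $v_{n_0}=U_{n_0}\phi(X_{n_0},B_{n_0})$ with $X_{n_0}$ and $B_{n_0}$ small. If $v_n=U_n\phi(X_n,B_n)$, then
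$$
v_{n+1}=U_n\,(U_n^*u_nU_n)\,\Sigma\big(\phi(X_n,B_n)\big).
$$
We apply \eqref{mostow} with $u=U_n^*u_nU_n$, and define
$$
U_{n+1}=U_nU',\qquad X_{n+1}=X',\qquad Z_n=Z,\qquad B_{n+1}=e^{Z_n}B_n .
$$
Let $x_n$, $b_n$ and $E_n$ be the corresponding values of $x$, $b$ and $E$.

As long as Lemma \ref{step} applies, we have
$$
x_{n+1}+b_{n+1}\le C(x_n+b_n+\theta^n)\qquad\text{and}\qquad E_{n+1}\le E_{n_0}+C\sum_{j\ge n_0}\theta^j .
$$
The first inequality shows that Lemma \ref{static} applies at time $n+1$. The second then bounds $x_{n+1}+b_{n+1}$ by a number that is independent of $n$, and as small as we wish. So, with $n_0$ suitably chosen, both lemmas apply for every $n\ge n_0$.

The sequence $E_n$ is nonnegative and decreasing up to summable errors, so it converges. Since $S$ is a limit point of $\{v_n\}$, item 1 of Lemma \ref{static} shows that the limit is $0$. Thus $x_n\to0$ and $b_n\to0$. All the $B_n$ lie in one orbit of $G_S$, and therefore they belong to $\cC$. There are two cases.

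\medskip
\noindent\emph{Case $B_{n_0}=0$.} Then $b_n=0$ for every $n\ge n_0$, and $x_{n+1}\le\kappa x_n+C\theta^n$. So $x_n$ decays exponentially. By item 1 of Lemma \ref{step}, $U_n$ converges exponentially to some $U_\infty\in\cU$. Hence $v_n$ converges exponentially to the balanced vector $U_\infty S$. This vector lies in $Gv_0$, because $v_{n_0}=U_{n_0}e^{X_{n_0}}S$. In particular, $v_0$ is scalable.

\medskip
\noindent\emph{Case $B_{n_0}\ne0$.} Then $b_n>0$ for every $n\ge n_0$. As $Z_n\to0$, we have $b_{n+1}/b_n\to1$, and consequently $\theta^n=o(b_n^4)$. By item 3 of Lemma \ref{step},
$$
\frac{x_{n+1}}{b_{n+1}^2}\le\big(\kappa+o(1)\big)\frac{x_n}{b_n^2}+C .
$$
Since $\kappa<1$, this gives
\begin{equation}\label{slaving}
x_n\le Cb_n^2 .
\end{equation}
By Lemma \ref{static}, we get $E_n\asymp b_n^2$ and $\|\nu(v_n)\|\asymp b_n^2$. Item 4 of Lemma \ref{step} now gives $E_{n+1}\le E_n-cE_n^2$ for large $n$. So $E_{n+1}^{-1}\ge E_n^{-1}+c$, and $b_n^2\le C/n$. In the other direction, $\|Z_n\|\le Cb_n^2$ by item 2 of Lemma \ref{step} and \eqref{slaving}. Hence
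$$
b_{n+1}^{-2}\le e^{Cb_n^2}\,b_n^{-2}\le b_n^{-2}+C',
$$
and $b_n^2\ge c/n$. We have shown that
$$
b_n\asymp n^{-1/2},\qquad \|\nu(v_n)\|\asymp n^{-1},\qquad \dist(v_n,\cU S)\asymp n^{-1/2}.
$$
By item 1 of Lemma \ref{step} and \eqref{slaving}, $\|U_{n+1}-U_n\|\le Cn^{-2}$. So $U_n=U_\infty+O(n^{-1})$ for some $U_\infty\in\cU$. Therefore $v_n$ converges to $v_\infty=U_\infty S$, and $\|v_n-v_\infty\|\asymp n^{-1/2}$.

It remains to see that $v_0$ is not scalable in this case. Suppose that $S'\in Gv_0$ is balanced. Lemma \ref{errorbound}, applied to $S'$, gives $\dist(v_n,\cU S')=O(n^{-1})$. Then $v_\infty\in\cU S'$, so that $\cU S'=\cU S$. This contradicts $\dist(v_n,\cU S)\asymp n^{-1/2}$.
\end{proof}

\appendix
\section{Appendix: Proof of Lemma \ref{perron}}

We use Perron's method. For $a\in\cA$, write $a^{\rm d}=\sum P_iaP_i$ and $a^{\rm o}=a-a^{\rm d}$. We look for $c_n=1+y_n$, with $y_n^{\rm d}=0$, such that
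$$
g_n(1+y_n)=(1+y_{n+1})D_n
$$
for some block diagonal $D_n$. Comparing diagonal and off-diagonal parts, we see that it suffices to solve
$$
y_{n+1}=\Psi(g_n,y_n),\qquad\text{where}\quad\Psi(g,y)=(g+gy)^{\rm o}\big[(g+gy)^{\rm d}\big]^{-1}.
$$
The map $\Psi$ is smooth near $(D,0)$, and $\Psi(D,y)=Ky$, where $Ky=DyD^{-1}$. Put $R_n(y)=\Psi(g_n,y)-Ky$. Then $R_n(0)=O(\theta^n)$, and the Lipschitz constant of $R_n$ on a fixed small ball tends to $0$.

The map $K$ acts on $P_i\cA P_j$ as the scalar $\lambda_i/\lambda_j$, which is different from $1$ when $i\ne j$. Split each off-diagonal element as $z=z^s+z^u$, according to whether this scalar is smaller or larger than $1$. Choose $\theta_1\in(\theta,1)$ larger than all the ratios $\lambda_i/\lambda_j$ that are smaller than $1$. Let $Y$ be the Banach space of off-diagonal sequences $(z_n)_{n\ge n_0}$ with norm $\sup\theta_1^{-n}\|z_n\|$. Define
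$$
(\Gamma z)_n=\sum_{n_0\le j<n}K^{n-1-j}z_j^s-\sum_{j\ge n}K^{n-1-j}z_j^u .
$$
Summing geometric series, we find that $\Gamma$ is bounded on $Y$, with a bound independent of $n_0$. It satisfies $(\Gamma z)_{n+1}=K(\Gamma z)_n+z_n$.

For large $n_0$, the map $y\mapsto\Gamma\big((R_n(y_n))_n\big)$ has Lipschitz constant at most $1/2$ on the closed unit ball of $Y$. It sends $0$ to a point of norm at most $C(\theta/\theta_1)^{n_0}\le1/2$. So it has a fixed point $y$ in this ball. The fixed point satisfies $y_{n+1}=\Psi(g_n,y_n)$ and $\|y_n\|\le\theta_1^n$, as required. \qed

\end{document}
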